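\documentclass[10pt,a4paper,leqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\F}{\mathsf F}
\newcommand{\x}{\mathsf x}
\newcommand{\y}{\mathsf y}
\newcommand{\w}{\mathsf w}
\newcommand{\cc}{\mathsf c}
\newcommand{\rr}{\mathsf r}
\newcommand{\kk}{\mathsf k}
\newcommand{\DD}{\mathsf D}
\newcommand{\HH}{\mathcal H}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\T}{\mathcal T}
\newcommand{\Q}{\mathcal Q}
\newcommand{\s}{\mathfrak s}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
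\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\df}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Bo}{Bo}
\DeclareMathOperator{\Op}{Op}

\title{Large-time well-posedness of two-layer Green-Naghdi systems\\ under the sharp Kelvin-Helmholtz criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the two-layer Green-Naghdi systems of Duch\^ene, Israwi and Talhouk, for a class of Fourier multipliers containing their three models. We exhibit an explicit symbol whose sign decides the stability of the flow. As long as it is positive, solutions exist and stay bounded up to times of order $1/\epsilon$, where $\epsilon$ is the amplitude parameter. This holds uniformly in the shallowness parameter, the density ratio and the Bond number, and the shear need not be small compared with the instability threshold. When the symbol is negative at high frequency, the Cauchy problem is ill-posed in Sobolev spaces. In particular, the fully dispersive one-layer model without surface tension is subject to a condition of Rayleigh-Taylor type, which may fail although the depth is positive.
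\end{abstract}

\section{Introduction}
\subsection{Motivation}
Long internal waves between two layers of ideal fluid are commonly described by the two-layer Green-Naghdi system~\cite{Miyata,ChoiCamassa}. This system develops Kelvin-Helmholtz instabilities at a lower shear than the Euler equations do~\cite{JoChoi,LannesMing}. Duch\^ene, Israwi and Talhouk~\cite{DIT} corrected this by inserting Fourier multipliers $\F_1,\F_2$ in its Hamiltonian. Their main result,~\cite[Theorem~5.3]{DIT}, involves the parameter
\[
\Upsilon_\F=\epsilon^2\big(1+(\gamma K_{\F_1}+K_{\F_2})(\mu\Bo)^{1-\varsigma}\big),\qquad\text{where }\ \F_i(k)\le K_{\F_i}|k|^{-\varsigma}.
\]
Here $\epsilon$ measures the amplitude, $\mu$ the shallowness, $\gamma$ is the density ratio and $\Bo$ the Bond number. The data have $N\ge4$ space and time derivatives in the energy space, and satisfy a non-cavitation and a hyperbolicity condition. If moreover the initial flux $w^0$ is such that $\Upsilon_\F|w^0|^2$ is small enough, a solution exists up to a time $T$ with
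\begin{equation}\label{old}
T^{-1}\lesssim \epsilon+\Upsilon_\F^{1/2}|w^0|+\Upsilon_\F|w^0|^2 .
\end{equation}
Two defects are pointed out in~\cite[Remark~5.5]{DIT}. The parameter $\Upsilon_\F$ does not vanish with $\gamma$, so that surface tension is needed even for one layer when $\varsigma<1$. The term $\Upsilon_\F^{1/2}$ makes the time shorter than the one known for the Euler equations. In addition, the smallness condition does not locate the threshold of instability.

To our knowledge these questions have remained open. For one layer and $\F_i\equiv1$, the time $1/\epsilon$ is reached in~\cite{Li,Israwi,DI}. Emerald and Paulsen~\cite{EP} reach it without surface tension for a fully dispersive one-layer system, whose nonlinear terms differ from those of~\cite{DIT}. The one-layer system of~\cite{DIT} is studied numerically in~\cite{DK}. For the two-fluid Euler equations, Lannes~\cite{Lannes} obtains uniform local existence under a nonlinear Kelvin criterion. He reaches the time $1/\epsilon$ under a stronger criterion, in which the shear term is multiplied by a negative power of $\epsilon$. The analogue of his result in our setting would be $T^{-1}\lesssim\epsilon+\Upsilon$, for a parameter $\Upsilon\lesssim\gamma\Upsilon_\F$.

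We prove this bound, and go further.
\begin{itemize}
\item The smallness condition is replaced by the positivity of an explicit symbol $a(x,\xi)$, which extends the linear stability criterion to arbitrary states. The cases $\gamma=0$ and $\Bo=\infty$ are included.
\item The solution stays bounded up to the time $T/\epsilon$ unless this criterion ceases to hold. No term involving $\Upsilon$ is left in the growth rate, and an explicit condition on the data rules out the exception.
\item The criterion is sharp: where $a$ is negative at high frequency, the uniform bounds fail and generic data launch no solution.
\end{itemize}
It is suggested in~\cite[Remark~5.5]{DIT}, on numerical grounds, that a positive depth suffices for well-posedness when $\gamma=0$ and $\Bo=\infty$. This turns out to be false for the two modified models.

We ask more of the multipliers than~\cite{DIT} does, namely monotonicity and symbol estimates. The three models proposed there satisfy these assumptions.

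\subsection{The modified Green-Naghdi systems}
We write $\sigma=\Bo^{-1}$, denote by $\delta$ the depth ratio, and fix $\mathfrak m\ge1$. The parameters range over
\[
\gamma,\mu,\sigma\in[0,\mathfrak m],\qquad \epsilon\in(0,\mathfrak m],\qquad \delta\in[\mathfrak m^{-1},\mathfrak m].
\]
Set $g=\gamma+\delta$, $(\rho_1,\rho_2)=(\gamma,1)$ and $(d_1,d_2)=(1,\delta^{-1})$. The interface deformation $\zeta$ and the flux $w$ determine the depth and the mean velocity of each layer,
\[
h_i=d_i+(-1)^i\epsilon\zeta,\qquad u_i=(-1)^iw/h_i\qquad(i=1,2).
\]
Let $m_i(\xi)=\sqrt\mu\,\xi\,\F_i(\sqrt\mu\,\xi)$, $M_i=\ii m_i(D)$, and
\[
b_i=-\tfrac13h_i^{-2}M_i(h_i^3M_iu_i),\qquad v_i=u_i+h_ib_i,\qquad \mathcal K=\frac{\partial_x\zeta}{\sqrt{1+\mu\epsilon^2|\partial_x\zeta|^2}} .
\]
With this notation, system (5.1) of~\cite{DIT}, posed for $x\in\RR$, is
\begin{equation}\label{GN}
\left\{\begin{array}{l}
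\partial_t\zeta+\partial_xw=0,\\[1ex]
\displaystyle\sum_{i=1}^2(-1)^i\rho_i\Big(\partial_tv_i+\epsilon\partial_x\big(u_iv_i-\tfrac12u_i^2-\tfrac12h_i^2(M_iu_i)^2\big)\Big)+g\partial_x\zeta=g\sigma\partial_x^2\mathcal K .
\end{array}\right.
\end{equation}
Our unknown is $U=(\zeta,u)$ with $u=u_2$. The shear is $S=u_2-u_1=(h_1+h_2)u/h_1$.

\begin{Definition}\label{D.regular}
The pair $(\F_1,\F_2)$ is \emph{regular} if
\begin{enumerate}
\item $\F_i$ is smooth, even and positive, and $\F_i(0)=1$;
\item on $\RR^+$, $\F_i(k)$ is non-increasing and $k\F_i(k)$ is non-decreasing;
\item $|\F_i^{(n)}(k)|\le C_n\langle k\rangle^{-n}\F_i(k)$ for all $n$, and $\F_1/\F_2$ is bounded from above and below.
\end{enumerate}
\end{Definition}
Regular pairs are admissible in the sense of~\cite{DIT}, and we consider only regular pairs. The original, regularized and improved models correspond to
\[
\F_i^{\rm id}=1,\qquad \F_i^{\rm reg}(k)=(1+\theta_ik^2)^{-1/2}\quad(\theta_i>0),\qquad \F_i^{\rm imp}(k)=\phi(d_ik),
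\]
where $\phi(k)^2=3(k\coth k-1)/k^2=\sum_{n\ge1}6/(k^2+n^2\pi^2)$. All three are regular. For the last one, the series gives the monotonicity, and the closed formula gives the symbol estimates.

\subsection{Outline of the paper}
Section~\ref{S.KH} introduces the stability criterion. The well-posedness result is stated and discussed in Section~\ref{S.WP}. Section~\ref{S.sharp} contains the converse result and its consequences for the three models. Appendix~\ref{S.notations} collects the notation and the symbolic calculus. The two theorems are proved in Appendices~\ref{S.proof} and~\ref{S.proof2}.

\section{Kelvin-Helmholtz instabilities}\label{S.KH}
We measure $u$ and $\zeta$ with the weights
\[
\y(\xi)=(1+m_2^2)^{1/2},\qquad \x(\xi)=(1+\sigma\xi^2+\gamma\epsilon^2\y^2)^{1/2}.
\]
Let $\HH^r$ be the space with norm $|U|_r=\big(|\x(D)\zeta|_{H^r}^2+|\y(D)u|_{H^r}^2\big)^{1/2}$, and
\[
\B^r(R,h_0)=\{U\in\HH^r:\ |U|_r\le R,\ h_1\ge h_0,\ h_2\ge h_0\}.
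\]
A \emph{solution} on $[0,t_1]$ is a function $U\in C([0,t_1];\HH^s)\cap C^1([0,t_1];\HH^{s-2})$ with positive depths which satisfies~\eqref{GN}. We also set
\[
\cc=\frac\x\y,\qquad \rr=\jx\,\cc,\qquad \Upsilon=\gamma\epsilon^2\sup_\xi\frac{\y(\xi)^2}{1+\sigma\xi^2}.
\]
One should think of $\cc$ as a phase velocity and of $\rr$ as a time frequency. Since $m_2^2\le K_{\F_2}^2(\mu\xi^2)^{1-\varsigma}$, one has $\Upsilon\lesssim\gamma\Upsilon_\F$. Moreover $\Upsilon=0$ when $\gamma=0$, whatever the Bond number.

To a state $U$ we attach
\[
A_i(x,\xi)=\frac1{h_i}+\frac{h_im_i^2}3,\quad A=\gamma A_1+A_2,\quad b=\gamma b_1+b_2,\quad \kappa=(1+\mu\epsilon^2|\partial_x\zeta|^2)^{-3/2}.
\]
\begin{Definition}
The \emph{stability symbol} of $U$ is
\begin{equation}\label{def-a}
a(x,\xi)=g(1+\sigma\kappa\xi^2)-\gamma\epsilon^2\frac{A_1A_2}{A}S^2+\epsilon^2e,
\end{equation}
where
\[
e=\frac{b^2+2\gamma S(A_2b_1-A_1b_2)}{A}-\sum_{i=1}^2\rho_ih_i(M_iu_i)^2 .
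\]
For $K>0$, the \emph{stability margin} of $U$ is
\[
\s_K(U)=\inf\big\{a(x,\xi)/\x(\xi)^2:\ x\in\RR,\ \rr(\xi)\ge K\big\}\qquad(\inf\emptyset=+\infty).
\]
\end{Definition}
The first term in~\eqref{def-a} accounts for gravity and capillarity, and the second for the shear. The third is of size $\mu\epsilon^2$ and vanishes on constant states. When $\zeta=0$ and $w$ is constant, $a$ is exactly the symbol $a^\F$ of the linear analysis in~\cite[Section~3.2]{DIT}. When $\mu=0$, the condition $a(x,0)>0$ is the hyperbolicity condition of the Saint-Venant system.

\section{Well-posedness}\label{S.WP}
Let $A_0(\xi)$ be the value of $A$ at $U=0$, and $c_0^2=g(1+\sigma\xi^2)/A_0$. The linearization of~\eqref{GN} at rest is
\[
\partial_tU=\LL U=-\big(d_2\partial_xu,\ d_2^{-1}c_0(D)^2\partial_x\zeta\big).
\]
Given $U^0=(\zeta^0,u^0)$, let $\overline u(x)$ be the supremum over $t\ge0$ of the modulus of the second component of $e^{t\LL}U^0$. Let $a^{\rm lin}$ be the stability symbol of $U^0$, with $S^2$ replaced by $(h_1+h_2)^2\overline u^2/h_1^2$ in the second term of~\eqref{def-a}.

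\begin{Theorem}[Well-posedness]\label{T.WP}
Let $s\ge4$ and $R,h_0,k_0,K>0$. There exist $T,C_0>0$, depending only on these numbers, on $\mathfrak m$ and on the constants of Definition~\ref{D.regular}, with the following property. For every $U^0\in\B^s(R,h_0)$ such that
\begin{equation}\label{criterion}
\s_K(U^0)\ge k_0,
\end{equation}
there exist $t_\star\in[T/(\epsilon+\Upsilon),T/\epsilon]$ and a unique solution $U$ on $[0,t_\star]$ with $U(0)=U^0$. It satisfies
\[
|U(t)|_s\le C_0|U^0|_s,\qquad h_1,h_2\ge h_0/2,\qquad \s_K(U(t))\ge k_0/2\qquad(0\le t\le t_\star),
\]
and
\begin{equation}\label{alternative}
\text{either}\quad t_\star=T/\epsilon\qquad\text{or}\quad \s_K(U(t_\star))=k_0/2 .
\end{equation}
If $a^{\rm lin}\ge k_0\x^2$ wherever $\rr\ge K$, then $t_\star=T/\epsilon$.
\end{Theorem}

\begin{Corollary}\label{C.small}
Given $s\ge4$ and $R,h_0>0$, there exist $c,T,C_0>0$ such that, if $\Upsilon+\mu\epsilon^2\le c$, every $U^0\in\B^s(R,h_0)$ launches a solution on $[0,T/\epsilon]$, with $|U(t)|_s\le C_0|U^0|_s$.
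\end{Corollary}
\begin{proof}
One has $\overline u\lesssim|U^0|_1$, $|e|\le C\mu$ and $\kappa\ge1/C$, with $C=C(R,h_0)$. Hence
$a^{\rm lin}\ge\big(C^{-1}-C(\Upsilon+\mu\epsilon^2)\big)(1+\sigma\xi^2)$ for a larger $C$. Since $\x^2\le(1+\Upsilon)(1+\sigma\xi^2)$ and $a\ge a^{\rm lin}$, Theorem~\ref{T.WP} applies.
\end{proof}

\begin{Remark}[Time of existence]
When $\Upsilon_\F$ is small but fixed and $\epsilon\to0$, the bound~\eqref{old} gives a time of order one, whereas Corollary~\ref{C.small} gives $T/\epsilon$. No uniform statement can give more. Indeed, for $\gamma=\mu=\sigma=0$, simple waves solve $\partial_tu+(1+\frac32\epsilon u)\partial_xu=0$ and break on this time scale.

The second case of~\eqref{alternative} does occur. Take $\F_i\equiv1$, $\gamma=\mu=\delta=1$, $\sigma=\epsilon^2$ and $u^0=0$, so that~\eqref{criterion} holds uniformly for small $\epsilon$. Choose $\zeta^0$ such that the linear flow has $u^2>3$ somewhere at time $1$. Since $U$ is $O(\epsilon t)$-close to the linear flow (see~\eqref{duhamel}), letting $\xi\to\infty$ in~\eqref{def-a} shows that $t_\star<1$ for small $\epsilon$.
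\end{Remark}

\begin{Remark}[Scope]
Only space derivatives of the data are involved, and $s$ need not be an integer. Condition~\eqref{criterion} implies that $\Upsilon$ is bounded in terms of $k_0$ and $K$; see~\eqref{Ups}. In~\cite{DIT}, a large $\Upsilon_\F$ may be compensated by a small $w^0$. Here one must instead use the invariance $(\epsilon,U)\mapsto(\epsilon/\lambda,\lambda U)$, which requires the whole datum to be small. We do not treat the admissible multipliers that are not regular, nor data with zero margin.
\end{Remark}

The solution depends on the data and on the equations in a Lipschitz way, in a weaker norm.
\begin{Proposition}[Stability]\label{P.stability}
Let $U$ be given by Theorem~\ref{T.WP} and $t_1\le t_\star$. Let $\tilde U:[0,t_1]\to\B^4(\tilde R,\tilde h_0)$ satisfy the first equation of~\eqref{GN} exactly, and the second up to a remainder $\mathfrak r\in L^1(0,t_1;H^2)$. Then
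\[
|U(t)-\tilde U(t)|_2\le C\Big(|U(0)-\tilde U(0)|_2+\int_0^t|\mathfrak r|_{H^2}\,\dd t'\Big)\qquad(0\le t\le t_1),
\]
where $C$ depends only on $\tilde R,\tilde h_0$ and the quantities listed in Theorem~\ref{T.WP}.
\end{Proposition}
Any solution of the Euler equations to which the consistency result~\cite[Proposition~5.7]{DIT} applies is therefore approximated within $O(\mu^2t)$, up to the time $t_\star$.

\section{Sharpness of the criterion}\label{S.sharp}
\begin{Theorem}[Instability]\label{T.IP}
Let $s\ge4$ and $R,h_0,k_0,\eta>0$. There exist $K,L,\eta'>0$, uniform with respect to the parameters, with the following property. Let $U^0\in\B^s(R,h_0)$, and assume that its stability symbol satisfies
\[
a(x_0,\xi_0)\le-k_0\,\x(\xi_0)^2\qquad\text{at some point with }\ \rr(\xi_0)\ge K .
\]
Then the ball of $\HH^s$ with center $U^0$ and radius $\eta$ contains a ball of radius $\eta'$, no point of which launches a solution staying in $\B^s(R,h_0)$ on $[0,L/\rr(\xi_0)]$.
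\end{Theorem}
Here $R$ may be as large as we wish compared with $|U^0|_s$. For instance, in the limit $\mu\to0$, a violation of the criterion at $\xi_0=k/\sqrt\mu$ with $k\neq0$ fixed destroys any uniform bound within a time $O(\sqrt\mu)$.

For fixed parameters the two theorems give a dichotomy. Let $\s_\infty(U)=\lim_{K\to\infty}\s_K(U)$, the limit being non-decreasing.
\begin{Corollary}\label{C.dichotomy}
Fix the parameters and $s\ge4$, and consider data in $\HH^s$ with positive depths. Every datum with $\s_\infty>0$ launches a unique local solution. The set $\{\s_\infty<0\}$ is open, and the data in this set which launch a solution on some interval $[0,t_1]$, $t_1>0$, form a meagre subset.
\end{Corollary}
\begin{proof}
The first claim follows from Theorem~\ref{T.WP}. The set is open by~\eqref{a-lip} below. By Theorem~\ref{T.IP}, the data launching a solution in $\B^s(n,1/n)$ on $[0,1/n]$ are nowhere dense in it, for each integer $n$.
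\end{proof}

Let us apply this to the three models, with $\mu>0$, by letting $\xi\to\infty$ in~\eqref{def-a}.
\begin{itemize}
\item If $\sigma>0$ and $\F=\F^{\rm reg}$ or $\F^{\rm imp}$, then $\s_\infty=g\inf\kappa>0$. All data with positive depths launch a local solution, however large the shear.
\item If $\sigma>0$ and $\F=\F^{\rm id}$, then $\s_\infty$ has the sign of
\[
\inf_x\Big(g\sigma\kappa-\frac{\gamma\mu\epsilon^2}3\,\frac{h_1h_2}{\gamma h_1+h_2}\,S^2\Big).
\]
\item If $\sigma=0$, $\gamma>0$ and $\F=\F^{\rm id}$ or $\F^{\rm imp}$, then $\s_\infty<0$ whenever $u\not\equiv0$. Generic data launch no solution.
\item If $\sigma=\gamma=0$ and $\F=\F^{\rm id}$, then $\rr$ is bounded and $\s_\infty=+\infty$, in agreement with~\cite{Li,Israwi}.
\item If $\sigma=\gamma=0$, one has for $\F^{\rm imp}$ and $\F^{\rm reg}$ respectively
\[
\s_\infty=\inf_x\big(\delta-\epsilon^2h_2(M_2u)^2\big),\qquad
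\s_\infty=\inf_x\Big(\delta-\epsilon^2h_2(M_2u)^2+\frac{\epsilon^2b_2^2}{h_2^{-1}+h_2/(3\theta_2)}\Big).
\]
\end{itemize}
The last two quantities can be negative. Take $\zeta=0$ and for $u$ a large multiple of an odd Schwartz function with $M_2u(0)\ne0$; then $b_2(0)=0$. Hence a positive depth does not ensure the well-posedness of the modified one-layer models in $\HH^s$.

\appendix
\section{Notations and functional setting}\label{S.notations}
The constants in $\lesssim$ and $\asymp$ depend only on $\mathfrak m$, on Definition~\ref{D.regular} and on regularity indices. The constants $C,c>0$, and those in the symbol and operator bounds below, may also depend on $R,h_0,k_0,K$. None depends otherwise on the parameters.

A \emph{weight} is an even function $\w>0$ such that $\w(\xi)\asymp\w(\eta)$ when $\frac12\le\jx/\langle\eta\rangle\le2$. We denote by $H(\w)$ the space with norm $|\w(D)f|_{L^2}$, and set
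\[
X^r=H(\jx^r\x),\qquad Y^r=H(\jx^r\y),\qquad Y_*^r=H(\jx^r/\y),\qquad |U|_\w=|(\x(D)\zeta,\y(D)u)|_{H(\w)} .
\]
Let $\upsilon=\sqrt\gamma\,\epsilon\,\y/\x\le1$ and $\vartheta=\epsilon+\upsilon^2$. The following inequalities are immediate from the definitions:
\begin{equation}\label{weights}
\begin{gathered}
1\le\x,\y\lesssim\jx,\qquad \upsilon\cc=\sqrt\gamma\,\epsilon,\qquad \upsilon^2\le\Upsilon,\qquad\sigma\upsilon^2\lesssim\epsilon^2,\qquad \epsilon(\gamma+\y^{-2})\lesssim\cc,\\
\vartheta\lesssim\epsilon\jx,\qquad \vartheta\cc\lesssim\epsilon(1+\cc)\lesssim\epsilon\jx .
\end{gathered}
\end{equation}

For $j\in\{0,1,2\}$, we write $a\in\Gamma_j(\w)$ if $|\partial_\xi^na(\cdot,\xi)|_{W^{j,\infty}}\le C_n\jx^{-n}\w(\xi)$ for all $n$. By Definition~\ref{D.regular}, $m_i,\y\in\Gamma_2(\y)$ and $\x\in\Gamma_2(\x)$. An operator is $O(\w)$ if it is bounded from $H(\w\w')$ to $H(\w')$ for every weight $\w'$. In these two notations we allow $\w=0$.

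Let $T_a$ be Bony's paradifferential operator, defined as in~\cite[Chapter~5]{Metivier} with a fixed admissible cut-off, so that $T_a=a(D)$ if $a$ does not depend on $x$. We use the symmetrized quantization
\[
\Op(a)=\tfrac12\big(T_a+(T_{\bar a})^*\big),\qquad\text{for which }\ \Op(a)^*=\Op(\bar a),
\]
and the bracket $\{a,a'\}=\partial_\xi a\,\partial_xa'-\partial_xa\,\partial_\xi a'$.

\begin{Lemma}\label{L.calculus}
If $a\in\Gamma_0(\w)$, then $T_a$ and $\Op(a)$ are $O(\w)$. If $f\in W^{j,\infty}$ with $j\in\{1,2\}$, then $\Op(f)-T_f=O(\jx^{-j})$. If $a_k\in\Gamma_j(\w_k)$ for $1\le k\le n$, and $\w=\prod\w_k$, then
\begin{align}
\Op(a_1)\cdots\Op(a_n)&=\Op\Big(\prod_k a_k\Big)+O(\w\jx^{-1})&&(j=1),\label{calc1}\\
\Op(a_1)\cdots\Op(a_n)&=\Op\Big(\prod_k a_k+\frac1{2\ii}\sum_{k<l}\{a_k,a_l\}\prod_{p\ne k,l}a_p\Big)+O(\w\jx^{-2})&&(j=2).\label{calc2}
\end{align}
If each $a_k$ differs from an $x$-independent symbol by an element of $\Gamma_j(\epsilon\w_k)$, resp. $\Gamma_j(\vartheta\w_k)$, the remainders gain a factor $\epsilon$, resp. $\vartheta$.
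\end{Lemma}
\begin{proof}
Suppose first that the weights are powers of $\jx$. By~\cite[Chapters~5 and~6]{Metivier}, $T_a=O(\w)$. Moreover, for symbols in $\Gamma_j$, the operators $T_aT_{a'}$ and $(T_a)^*$ have the symbols
\[
\sum_{n<j}(-\ii)^n\partial_\xi^na\,\partial_x^na'\qquad\text{and}\qquad\sum_{n<j}(-\ii)^n\partial_\xi^n\partial_x^n\bar a,
\]
up to remainders gaining $j$ derivatives. The bounds involve finitely many seminorms. It follows that $\Op(a)=T_{a+\partial_x\partial_\xi a/(2\ii)}+O(\w\jx^{-2})$ when $j=2$, and the formulas follow by induction on $n$.

All these operators change $\jx$ by at most a fixed factor. On functions with spectrum in $\jx\asymp2^q$, we may thus cut off the symbols to a larger ring and divide them by $\w_k(2^q)$. This gives bounded families of symbols of order zero. Summing over $q$ by almost orthogonality proves the result for general weights. Finally, the remainders are multilinear in the symbols and vanish for Fourier multipliers, which gives the last statement.
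\end{proof}

We also use the following classical estimates; see~\cite[Chapter~2]{BCD} and~\cite[Section~2.3]{ABZ14}. Let $\mathcal R(f,k)=fk-T_fk-T_kf$. Then
\begin{align}
|\mathcal R(f,k)|_{H^{p+q-1/2}}&\lesssim|f|_{H^p}|k|_{H^q}&&\text{if }p+q>0,\label{rem}\\
|T_kf|_{H^t}&\lesssim|f|_{H^p}|k|_{H^q}&&\text{if }t\le p,\ t<p+q-\tfrac12 .\label{para}
\end{align}
If $G$ is smooth, $G(0)=0$, $p>0$ and $\varrho>0$ is not an integer, then
\begin{equation}\label{bony}
|G(f)-T_{G'(f)}f|_{H^{p+\varrho}}\le C(|f|_{C^\varrho})\,|f|_{H^p}.
\end{equation}

\section{Proof of Theorem~\ref{T.WP}}\label{S.proof}
We first put the system in advective form and paralinearize it with a good unknown in the sense of Alinhac~\cite{Alinhac89,AM}. We then symmetrize it. As in Alazard, Burq and Zuily~\cite{ABZ11}, the Sobolev weight is adapted to the dispersion relation. These steps give a growth rate $\epsilon+\Upsilon$.

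The part of size $\Upsilon$ has two special features. It is quadratic in the solution, and it lives at frequencies where waves are slow, since $\upsilon\cc\lesssim\epsilon$. On the other hand, the solution is locally square integrable in time, by the identity behind Kato's smoothing effect~\cite{KPV}. This allows us to absorb that part with a bounded multiplier, a microlocal version of Alinhac's ghost weight~\cite{Alinhac01}.

\subsection{Technical results}
\begin{Lemma}\label{L.product}
Let $r\ge2$, and let $E$ stand for $H$, $Y$ or $Y_*$. Then $E^r$ and $X^r$ are algebras. For $0\le t\le r-2$,
\begin{equation}\label{prod}
|fk|_{E^t}\lesssim|f|_{H^r}|k|_{E^t},\qquad |[\langle D\rangle^t,f]k|_{E^0}\lesssim|f|_{H^r}|k|_{E^{\max(t-1,0)}} .
\end{equation}
Moreover,
\begin{equation}\label{comm}
|[M_i,f]\partial_xk|_{H^r}\lesssim|f|_{Y^r}|k|_{Y^r},\qquad |[M_i,f]\partial_xk|_{Y_*^r}\lesssim|f|_{H^r}|k|_{H^r}.
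\end{equation}
\end{Lemma}
\begin{proof}
Write $\xi=\theta+\eta$, where $\theta$ and $\eta$ are the frequencies of $f$ and $k$. Each estimate follows from a pointwise bound and Young's inequality.

The function $\y^2/\jx^2$ is comparable to $\jx^{-2}+\mu\F_2(\sqrt\mu\xi)^2$, which is non-increasing in $|\xi|$. Hence the weights $\w$ of $E^r$ and $X^r$ are comparable to non-decreasing functions, and $\w\gtrsim\jx$. Thus $\w(\xi)\lesssim\w(\theta)+\w(\eta)$, which gives the algebra property.

Since $0\le m_i'(\xi)\le m_i(\xi)/\xi\le\sqrt\mu$, one has $\y(\xi)^{\pm1}\lesssim\langle\theta\rangle\y(\eta)^{\pm1}$. Also $|\jx^t-\langle\eta\rangle^t|\lesssim\langle\theta\rangle^t\langle\eta\rangle^{\max(t-1,0)}$. As $\langle\theta\rangle^{t+1}\hat f\in L^1$, this proves~\eqref{prod}.

Finally, $|m_i(\xi)-m_i(\eta)||\eta|$ is at most $2|\theta||m_i(\eta)|$ if $|\theta|\le|\eta|/2$, and at most $5|\eta||m_i(\theta)|$ otherwise. In both cases it is bounded by the smaller frequency times $\y$ at the larger one. This gives~\eqref{comm}.
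\end{proof}

\subsection{Quasilinearization of the system}
Let $\alpha_i=\partial_tu_i+\epsilon u_i\partial_xu_i$, $P_i=h_i^3M_iu_i$, and
\begin{gather*}
\T_i=h_i-\tfrac13M_ih_i^3M_i,\qquad \tau=g-\epsilon^2\sum_i\rho_ih_i(M_iu_i)^2,\\
\Q_i=[M_i,P_i]\partial_xu_i+\tfrac13M_i\big(h_i^3[M_i,u_i]\partial_xu_i\big)+\tfrac13[M_i,u_i]\partial_xP_i .
\end{gather*}
\begin{Lemma}\label{L.advective}
Assume the first equation of~\eqref{GN}. Then
\begin{equation}\label{alpha}
h_1\alpha_1+h_2\alpha_2=\epsilon\partial_x(Sw),
\end{equation}
and the second equation is equivalent to
\begin{equation}\label{adv}
\sum_i(-1)^i\rho_i\big(h_i^{-1}\T_i\alpha_i+2\epsilon h_ib_i\partial_xu_i+\epsilon h_i^{-1}\Q_i\big)+\tau\partial_x\zeta=g\sigma\partial_x^2\mathcal K .
\end{equation}
\end{Lemma}
\begin{proof}
Identity~\eqref{alpha} follows from $(-1)^ih_i\alpha_i=\partial_tw+\epsilon\partial_x(u_iw)$. Now drop the index $i$ and let $D_t=\partial_t+\epsilon u\partial_x$, so that $D_th=-\epsilon hu_x$ and $[D_t,M]=-\epsilon[M,u]\partial_x$. The term of the sum in~\eqref{GN} is
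\[
D_tv+\epsilon hb\,u_x-\epsilon h(Mu)^2h_x-\epsilon h^{-1}PMu_x .
\]
Since $v=u-\frac1{3h}MP$, one has $D_tv=\alpha+\epsilon hb\,u_x-\frac1{3h}D_tMP$, where
\[
D_tMP=M\big(h^3M\alpha-3\epsilon Pu_x-\epsilon h^3[M,u]u_x\big)-\epsilon[M,u]P_x .
\]
It remains to collect the terms and to use $(-1)^i\partial_xh_i=\epsilon\partial_x\zeta$.
\end{proof}

\begin{Lemma}\label{L.field}
Let $r\ge2$. On $\B^r(R,h_0)$, the quantities
\[
u_i\in H^r,\qquad \sqrt{\rho_i}\,u_i\in Y^r,\qquad \sqrt\gamma\,Sw\in Y^r,\qquad \sqrt{\rho_i}\,b_i\in Y_*^r,\qquad \rho_i\Q_i\in Y_*^r
\]
are smooth, uniformly Lipschitz functions of $U\in\HH^r$, vanishing at $U=0$. System~\eqref{GN} is equivalent to
\[
\partial_tU=\N(U)=\LL U+\epsilon\N_1(U),
\]
where $\LL$ and $\N_1$ are uniformly Lipschitz from $\B^r(R,h_0)$ to $\HH^{r-2}$, and $\N_1(0)=0$. The quantities $\sqrt{\rho_i}\,\alpha_i\in Y^{r-2}$ are uniformly Lipschitz as well.
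\end{Lemma}
\begin{proof}
By~\eqref{bony} with $\varrho=3/2$, $\zeta/h_1$ is bounded in $X^r$. As $X^r$ is an algebra, it is smooth and Lipschitz. Since $\sqrt\gamma\,\epsilon\,\y\le\x$, the same holds for $\sqrt\gamma(h_1^{-1}-1)$ and $\sqrt\gamma(h_2-d_2)$ in $Y^r$. Now $u_1=-h_2u/h_1$ and $Sw=(h_1+h_2)h_2u^2/h_1$, so the first claim follows from Lemma~\ref{L.product}. For $\Q_i$ we use~\eqref{comm}, with $\sqrt{\rho_i}P_i\in H^r$.

Let $\ell=h_2/h_1$ and $\mathbb T=\T_2+\gamma\ell\T_1\ell$. Eliminating $\alpha_1$ between~\eqref{alpha} and~\eqref{adv} gives
\begin{multline*}
\mathbb T\alpha_2=h_2\Big(g\sigma\partial_x^2\mathcal K-\tau\partial_x\zeta-\epsilon\sum_i(-1)^i\rho_i\big(2h_ib_i\partial_xu_i+h_i^{-1}\Q_i\big)\Big)\\+\gamma\epsilon\,\ell\,\T_1\big(h_1^{-1}\partial_x(Sw)\big).
\end{multline*}
The right-hand side is $-d_2g(1-\sigma\partial_x^2)\partial_x\zeta$ plus $\epsilon$ times a Lipschitz function with values in $Y_*^{r-2}$. This follows from~\eqref{prod}, the inclusion $Y_*^r\subset H^{r-1}$, and the tame composition estimate applied to $\sqrt\sigma\,\partial_x\zeta\in H^r$.

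By~\eqref{prod} again, $\epsilon^{-1}(\mathbb T-d_2^2A_0(D))$ is a bounded Lipschitz function with values in the operators from $Y^{r-2}$ to $Y_*^{r-2}$. Moreover $(\mathbb Tf,f)\ge(\T_2f,f)\ge c|f|_{Y^0}^2$, so that $\mathbb T:Y^0\to Y_*^0$ is uniformly invertible. Commuting with $\langle D\rangle^t$ by~\eqref{prod}, and inducting on $t$, we see that the same holds from $Y^{r-2}$ to $Y_*^{r-2}$. This gives the claim for $\partial_tu=\alpha_2-\epsilon u\partial_xu$. The claim for $\alpha_1$ follows from~\eqref{alpha}, and the one for $\partial_t\zeta$ from $H^{r-1}\subset X^{r-2}$.
\end{proof}

Until Section~\ref{S.apriori}, the symbol $\partial_t$ applied to a function of $U$ denotes its derivative along the vector field $\N$. The statements therefore concern a fixed time, and they apply to solutions by the chain rule.

Let $U\in\B^4(R,h_0)$. By Lemma~\ref{L.field}, the functions $h_i$, $u_i$, $\kappa$, $\sqrt{\rho_i}M_iu_i$ and $\sqrt{\rho_i}b_i$ are bounded in $W^{2,\infty}$, and their time derivatives in $L^\infty$. For $h_i$ and $\kappa$, the non-constant part and the time derivative are $O(\epsilon)$. We write
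\begin{equation}\label{a-split}
a=a_0+\epsilon^2e-\upsilon^2\x^2\kk\,u^2,\qquad a_0=g(1+\sigma\kappa\xi^2),\qquad \kk=\frac{A_1A_2(h_1+h_2)^2}{A\,\y^2h_1^2}.
\end{equation}
Then $A,A_i\in\Gamma_2(\y^2)$, $e,\kk\in\Gamma_2(1)$ and $a\in\Gamma_2(\x^2)$. The same lemma with $r=2$ shows that these symbols are smooth and Lipschitz functions of $U\in\HH^2$, with values in the corresponding classes $\Gamma_0$. In particular,
\begin{equation}\label{a-lip}
|a[U]-a[U']|\le C\,|U-U'|_2\,\x^2 .
\end{equation}
Set $n=-\delta gA_0(D)^{-1}\partial_x\zeta$, which is bounded in $W^{1,\infty}$. Then $|\partial_tu-n|_{L^\infty}\le C(\epsilon+\sigma)$. Since $\sigma\upsilon^2\lesssim\epsilon^2$, we get
\begin{equation}\label{dta}
\partial_ta+2\upsilon^2\x^2\kk\,u\,n\in\Gamma_0(\epsilon\x^2).
\end{equation}

We treat a solution and the difference of two solutions at once. Let $U,\tilde U\in\B^s(R,h_0)$, and consider the two cases
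\[
\text{(I)}\quad\tilde U=0,\ r=s\ge4;\qquad\qquad\text{(II)}\quad s=4,\ r=2 .
\]
For any quantity $f$ depending on the state, we write $\dot f=\df f=f(U)-f(\tilde U)$ and $\tilde f=f(\tilde U)$. Let $V=U-\tilde U=(\dot\zeta,\dot u)$. In this subsection, ``$f\in E$'' means $|f|_E\le C|V|_r$, and ``$f\in\epsilon E$'' means $|f|_E\le C\epsilon|V|_r$.

\begin{Lemma}\label{L.rules}
In both cases the following holds.
\begin{enumerate}
\item[(a)] If $G$ is smooth and $f,\tilde f$ are bounded in $H^3$ (possibly vector-valued, with $\tilde f=0$ in case (I)), then
\[
|\df{G(f)}-\Op(G'(f))\dot f|_{H^{r+2}}\le C\big(|\dot f|_{H^r}+|(f,\tilde f)|_{H^4}|\dot f|_{H^1}\big).
\]
\item[(b)] The operator $f-\Op(f)$ maps $H^{r-2}$ to $H^r$ and $Y_*^{r-2}$ to $Y_*^r$, with norm $\lesssim|f|_{H^s}$.
\item[(c)] For $\alpha=\sqrt{\rho_i}\,\alpha_i$, one has $\df{\zeta\alpha}-\Op(\zeta)\dot\alpha-\Op(\alpha)\dot\zeta\in Y^r$.
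\item[(d)] For $f=\rho_ih_ib_i$ or $\rho_ih_i(M_iu_i)^2$, and $k=u_i$ or $\zeta$, one has $\df{f\partial_xk}-\Op(f)\partial_x\dot k\in Y_*^r$.
\end{enumerate}
\end{Lemma}
\begin{proof}
By Lemma~\ref{L.calculus}, we may replace $\Op$ by $T$ throughout.

(a) Case (I) is~\eqref{bony} with $\varrho=5/2$. In case (II), write $\df{G(f)}=G'(f)\dot f+G_2(f,\tilde f)(\dot f,\dot f)$. We bound $(G'(f)-T_{G'(f)})\dot f$ by~\eqref{rem} and~\eqref{para} with $(p,q)=(4,1)$, and the quadratic term by the tame product estimate.

(b) By~\eqref{rem} and~\eqref{para}, $f-T_f$ maps $H^{r-3}$, which contains $Y_*^{r-2}$, to $H^r$.

(c) The remainder is $\mathcal R(\dot\zeta,\alpha)+T_{\dot\zeta}\tilde\alpha+T_{\dot\alpha}\tilde\zeta+\mathcal R(\tilde\zeta,\dot\alpha)$. The first term lies in $H^{r+s-5/2}\subset Y^r$. The others vanish in case (I). In case (II) they lie in $Y^2$, $H^3$ and $H^3$ respectively.

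(d) The remainder is $T_{\partial_x\dot k}f+\mathcal R(f,\partial_x\dot k)+\dot f\partial_x\tilde k$. The first term lies in $Y_*^s$, because $f$ is bounded in $Y_*^s$ and $\partial_x\dot k\in L^\infty$. The second lies in $H^{r+s-5/2}$. The third vanishes in case (I), and lies in the algebra $Y_*^2$ in case (II).
\end{proof}

We now define the good unknown $z$ and the transport operator $\DD$ by
\[
\beta=\frac{\gamma A_1S-b}{A},\qquad z=\Op(h_2)\dot u+\epsilon\Op(\beta)\dot\zeta,\qquad \DD=\partial_t+\epsilon\Op\big(\ii\xi(u-\beta)\big).
\]
One has $\beta\in\Gamma_2(\gamma+\y^{-2})$. Thus $\epsilon\beta\in\Gamma_2(\cc)$ by~\eqref{weights}, and $z\in Y^r$.

\begin{Lemma}\label{L.paralin}
In both cases, and whatever the sign of $a$,
\begin{equation}\label{system}
\left\{\begin{array}{l}
\DD\dot\zeta+\partial_xz=f_1,\\[1ex]
\DD z+\Op(1/A)\,\partial_x\Op(a)\dot\zeta=f_2,
\end{array}\right.\qquad |(f_1,f_2)|_r\le C\epsilon|V|_r .
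\end{equation}
\end{Lemma}
\begin{proof}
Let $y=\Op(h_2)\dot u$ and $\DD_2=\partial_t+\epsilon\Op(\ii\xi u)$. By (a) applied to $\zeta u$, one has $\dot w-y-\epsilon\Op(u)\dot\zeta\in\epsilon H^{r+2}$. Hence
\begin{equation}\label{first}
\DD_2\dot\zeta+\partial_xy\in\epsilon X^r,
\end{equation}
and the first equation follows from~\eqref{calc1}.

For the second equation, let $\equiv$ denote equality modulo $\epsilon Y_*^r$. We may discard any operator $O(\epsilon\y^2)$ applied to $\dot u$, $y$ or $z$, and any operator $O(\epsilon\x\y)$ applied to $\dot\zeta$. Note that $\epsilon^2(\gamma\y^2+1)\lesssim\epsilon\x\y$. We examine the terms of~\eqref{adv} in turn.

\medskip\noindent\emph{The inertial terms.} The change of the coefficients of $h_i^{-1}\T_i$ acts on $\tilde\alpha_i$. It vanishes in case (I). In case (II) it lies in $\epsilon Y_*^2$ after multiplication by $\rho_i$, since $\sqrt{\rho_i}\tilde\alpha_i$ is bounded in $Y^2$. By (b), therefore,
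\[
\rho_i\df{h_i^{-1}\T_i\alpha_i}\equiv\rho_i\Big(1+\tfrac13\Op(h_i^{-1})\,m_i(D)\Op(h_i^3)\,m_i(D)\Big)\dot\alpha_i .
\]
By~\eqref{calc2}, this operator and $\Op(A_i)\Op(h_i)$ both have the symbol $1+\frac13h_i^2m_i^2+\frac1{3\ii}h_i(\partial_xh_i)m_im_i'$, up to $O(\epsilon\y^2\jx^{-2})$. Since $\sqrt{\rho_i}\dot\alpha_i\in Y^{r-2}$, we obtain
\[
\rho_i\df{h_i^{-1}\T_i\alpha_i}\equiv\rho_i\Op(A_i)\Op(h_i)\dot\alpha_i .
\]
By (a) applied to $u^2$, one has $\Op(h_2)\dot\alpha_2-\DD_2y\in\epsilon Y^r$. By~\eqref{alpha} and (c),
\[
\gamma\Big(\Op(h_1)\dot\alpha_1+\Op(h_2)\dot\alpha_2+\epsilon\Op(\alpha_2-\alpha_1)\dot\zeta-\epsilon\partial_x\df{Sw}\Big)\in\epsilon Y^r .
\]
Here $\alpha_2-\alpha_1=\partial_tS+O(\epsilon)$ in $L^\infty$, and $\partial_tS$ is bounded in $H^2$. Also, by (a),
\[
\df{Sw}-2\Op(Sh_2)\dot u-\epsilon\Op(S^2)\dot\zeta\in H^{r+2}.
\]
Using~\eqref{calc1}, we find that the inertial terms contribute
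\[
\Op(A)\DD_2y+\epsilon\Op(\gamma A_1\partial_tS)\dot\zeta-2\epsilon\Op(\ii\xi\gamma A_1S)y-\epsilon^2\partial_x\Op(\gamma A_1S^2)\dot\zeta .
\]

\noindent\emph{The other terms.} By Lemma~\ref{L.field}, $\epsilon\rho_i\df{h_i^{-1}\Q_i}\equiv0$. By (a), $\dot u_1+\Op(h_2/h_1)\dot u+\epsilon\Op(S/h_1)\dot\zeta\in H^{r+2}$. Hence, by (d), the terms containing $b_i$ contribute
\[
2\epsilon\Op(\ii\xi b)y+2\epsilon^2\partial_x\Op(\gamma b_1S)\dot\zeta,
\]
and $\df{\tau\partial_x\zeta}\equiv\partial_x\Op(\tau)\dot\zeta$.

Write $\mathcal K=\partial_x\zeta+\mu\epsilon^2G(\partial_x\zeta)$, where $G$ is locally bounded in $C^\infty$ uniformly in the parameters. We apply (a) to $f=\partial_x\zeta$, recalling that $\sqrt\sigma f$ and $\sqrt\sigma\tilde f$ are bounded in $H^s$. With~\eqref{calc2}, this gives
\[
-\sigma\partial_x^2\dot{\mathcal K}\equiv-\sigma\partial_x^2\Op(\kappa)\partial_x\dot\zeta\equiv\partial_x\Op(\sigma\kappa\xi^2)\dot\zeta .
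\]

\noindent\emph{Conclusion.} A direct computation gives $\tau+g\sigma\kappa\xi^2-\gamma\epsilon^2(A_1S^2-2b_1S)=a-\epsilon^2A\beta^2$. Adding the contributions, we get
\begin{equation}\label{second}
\Op(A)\DD_2y+\epsilon\Op(\gamma A_1\partial_tS)\dot\zeta-2\epsilon\Op(\ii\xi A\beta)y+\partial_x\Op(a-\epsilon^2A\beta^2)\dot\zeta\equiv0 .
\end{equation}
Now $\partial_t\beta-\gamma A_1\partial_tS/A\in\Gamma_0(\gamma\epsilon+\y^{-2})$. Together with~\eqref{first} and~\eqref{calc1}, this yields
\[
\Op(A)\DD_2z\equiv\Op(A)\DD_2y+\epsilon\Op(\gamma A_1\partial_tS)\dot\zeta-\epsilon\Op(\ii\xi A\beta)y .
\]
The terms in $\partial_tS$ thus cancel. Substituting $y=z-\epsilon\Op(\beta)\dot\zeta$ in what remains of~\eqref{second}, we obtain $\Op(A)\DD z+\partial_x\Op(a)\dot\zeta\equiv0$. Finally we apply $\Op(1/A)$. By~\eqref{calc2}, $\Op(1/A)\Op(A)=1+O(\epsilon\jx^{-2})$, and $\DD z\in Y^{r-2}$ by Lemma~\ref{L.field}.
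\end{proof}

\subsection{Symmetrization}
From now on $\s_K(U)\ge k_0$. Where $\rr\ge K$, letting $x\to\infty$ gives $g(1+\sigma\xi^2)\ge k_0\x^2$. Where $\rr\le K$, one has $\x\lesssim K$. Therefore
\begin{equation}\label{Ups}
1+\sigma\xi^2\ge c\,\x^2\qquad\text{and}\qquad c\,\cc\le c_0\lesssim\cc,
\end{equation}
with $c$ depending only on $k_0$ and $K$.

We denote by $C_\flat$ any constant which depends on $U$ only through $h_0,k_0,K$ and a bound for $|U|_3$. Such a bound controls all the symbols above in the classes $\Gamma_1$.

\begin{Lemma}\label{L.sym}
Let $\w\le\jx^r$ be a weight. There is a linear operator $\Sigma=\Sigma[U]$ such that, for $j\in\{0,2\}$ and all $V$,
\begin{equation}\label{equiv}
|\Sigma V|_{H^j}\le C_\flat|V|_{\jx^j\w},\qquad |V|_{\jx^j\w}\le C_\flat\big(|\Sigma V|_{H^j}+|V|_{\jx^{-2}\w}\big).
\end{equation}
In the setting of Lemma~\ref{L.paralin}, with $f=(f_1,f_2)$, the function $Z=\Sigma V$ satisfies
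\begin{equation}\label{Z}
\partial_tZ+\mathcal JZ=\Op\big(\upsilon^2(u^2E_1+u\,n\,E_2)\big)Z+F,\qquad |F|_{L^2}\le C\big(\epsilon|V|_\w+|f|_\w\big).
\end{equation}
Here $E_1,E_2$ are matrices bounded in $\Gamma_1(1)$ by constants $C_\flat$. The operator $\mathcal J$ is skew-symmetric, and is a sum of products of operators $\Op(\cdot)$ of total weight $\jx(\epsilon+\cc)$.
\end{Lemma}
\begin{proof}
\emph{Step 1.} Let $\chi=\chi_0(\rr/K)$, where $\chi_0:\RR\to[0,1]$ is smooth, vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Set
\[
a^\sharp=a_0+\chi(a-a_0).
\]
Then $a^\sharp\ge c\x^2$ everywhere. By~\eqref{a-split}, $a^\sharp$ differs from its value at $U=0$ by an element of $\Gamma_2(\vartheta\x^2)$. Define
\[
W=\big(\Op(\sqrt{a^\sharp})\dot\zeta,\ \Op(\sqrt A)z\big),\qquad \Omega=\Op(\sqrt{a^\sharp})\,\partial_x\Op(A^{-1/2}).
\]
The bracket of two powers of the same symbol vanishes. Hence~\eqref{calc2} gives
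\begin{align*}
\Op(\sqrt{a^\sharp})\partial_x&=\Omega\Op(\sqrt A)+O(\epsilon\x\jx^{-1}),\\
\Op(\sqrt A)\Op(1/A)\partial_x\Op(a^\sharp)&=-\Omega^*\Op(\sqrt{a^\sharp})+O(\vartheta\cc\,\x\jx^{-1}).
\end{align*}
By~\eqref{weights}, these remainders are $O(\epsilon\y)$ and $O(\epsilon\x)$ respectively. Furthermore,
\[
[\DD,\Op(\sqrt A)]=O(\epsilon\y),\qquad [\DD,\Op(\sqrt{a^\sharp})]=\Op(\partial_t\sqrt{a^\sharp})+O(\epsilon\x).
\]
Two terms are left, those containing $\partial_t\sqrt{a^\sharp}$ and $a^\sharp-a$. For the first we use~\eqref{dta}. For the second we use $a^\sharp-a=(1-\chi)(\upsilon^2\x^2\kk u^2-\epsilon^2e)$ and $1-\chi\in\Gamma_2(K/\rr)$. We compose by~\eqref{calc1}, and the errors are harmless because $\vartheta\jx^{-1}\lesssim\epsilon$. We find that $W$ satisfies~\eqref{Z}, with the remainder estimated in $H(\w)$ rather than $L^2$, and with
\begin{gather*}
\mathcal J=\epsilon\Op(\ii\xi(u-\beta))+\begin{pmatrix}0&\Omega\\-\Omega^*&0\end{pmatrix},\\
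E_1=\frac{\ii\xi(1-\chi)\x^2\kk}{\sqrt{Aa^\sharp}}\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
E_2=-\frac{\chi\,\x^2\kk}{a^\sharp}\begin{pmatrix}1&0\\0&0\end{pmatrix}.
\end{gather*}

\emph{Step 2.} We construct a symbol $p\asymp\w$ which almost commutes with $\mathcal J$. Let
\[
\Theta=\jx^2+g\sigma\kappa\xi^4/A,
\]
and let $\Theta_0\asymp\jx^2(1+\cc^2)$ be its value at $U=0$. The function $\Theta_0/\jx^2$ is non-decreasing on $\RR^+$. Hence $\Theta_0$ maps $\RR^+$ bijectively onto $[1,\infty)$, and $\w\circ\Theta_0^{-1}$ varies by a bounded factor on each interval $[t,2t]$. Fix $\varphi\in C_c^\infty(1,2)$, non-negative and non-zero, and set
\[
\Phi(t)=\int\w\big(\Theta_0^{-1}(\lambda t)\big)\varphi(\lambda)\,\dd\lambda,\qquad p=\Phi(\Theta).
\]
Then $|t^k\Phi^{(k)}|\le C_k\Phi$ and $\Phi(\Theta_0)\asymp\w$. Thus $p\ge c\w$, $p\in\Gamma_2(\w)$, $p-\Phi(\Theta_0)\in\Gamma_2(\epsilon\w)$ and $\partial_tp\in\Gamma_0(\epsilon\w)$.

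Let $\omega=\xi\sqrt{a^\sharp/A}$. By~\eqref{calc2},
\[
[\Op(p),\Omega]=\Op(\{p,\omega\})+O(\vartheta\cc\,\w\jx^{-1}),\qquad \{p,\omega\}=\Phi'(\Theta)\{\Theta-\omega^2,\omega\}.
\]
The capillary term cancels in $\Theta-\omega^2=\jx^2-\xi^2\big(g+\chi(a-a_0)\big)/A$. This symbol lies in $\Gamma_2(\jx^2)$, and its $x$-derivative in $\Gamma_1(\epsilon\jx^2)$. Also $\partial_x\omega\in\Gamma_1(\vartheta\cc\jx)$. Therefore $\{p,\omega\}\in\Gamma_1\big(\vartheta\cc\,\w/(1+\cc^2)\big)$, and~\eqref{weights} gives $[\Op(p),\Omega]=O(\epsilon\w)$. The same holds for $\Omega^*$, by duality.

By~\eqref{calc1}, the commutators of $\Op(p)$ with $\DD$ and with the right-hand side of~\eqref{Z} are also $O(\epsilon\w)$. So $\Sigma V=\Op(p)W$ satisfies~\eqref{Z}.

\emph{Step 3.} The first bound in~\eqref{equiv} is clear. For the second, note that $\Sigma$ is triangular and that the symbols $p$, $\sqrt{a^\sharp}$, $\sqrt A$ and $h_2$ are elliptic. Applying $\Op$ of their inverses and using~\eqref{calc1}, we get the bound with $|V|_{\jx^{j-1}\w}$ as last term. We conclude by interpolation.
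\end{proof}

\subsection{A priori estimates}\label{S.apriori}
In this subsection $U\in L^\infty(0,t_1;\HH^s)$ solves $\partial_tU=\N(U)$, and
\begin{equation}\label{hyp}
|U(0)|_s\le R,\qquad U(t)\in\B^s(R',h_0),\qquad \s_K(U(t))\ge k_0\qquad(0\le t\le t_1).
\end{equation}
Constants $C$ may depend on $R'$, whereas constants $C_1$ depend on $R$ but not on $R'$.

The linear flow is diagonalized by
\[
\psi_\pm=d_2u\pm c_0(D)\zeta,\qquad \partial_t\psi_\pm\pm\ii\omega_0(D)\psi_\pm=0,\qquad\omega_0=\xi c_0 .
\]
By~\eqref{Ups}, $e^{t\LL}$ is bounded on every $\HH^r$, uniformly in $t$. Duhamel's formula gives
\begin{equation}\label{duhamel}
|U(t)-e^{t\LL}U(0)|_2\le C\epsilon t .
\end{equation}
Interpolating with $\HH^4$, we see that $|U(t)|_3\le C_1$ if $\epsilon t_1\le T$, with $T=T(R')$ small. We assume this from now on, so that every $C_\flat$ is a $C_1$.

\begin{Lemma}[Local decay]\label{L.decay}
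If $T$ is small enough, then
\[
\sup_x\int_0^{t_1}\big(u^2+n^2+|\partial_xu|^2+|\partial_xn|^2\big)(t,x)\,\dd t\le C_1 .
\]
\end{Lemma}
\begin{proof}
For $\xi>0$,
\[
\omega_0^2=\frac{g(1+\sigma\xi^2)}{g\xi^{-2}+\frac\mu3(\gamma\F_1^2+\delta^{-1}\F_2^2)(\sqrt\mu\xi)} .
\]
Since the $\F_i$ are non-increasing, logarithmic differentiation gives $\omega_0'\ge gc_0/A_0\ge c\,\cc/\y^2$. The change of variable $\xi\mapsto\omega_0(\xi)$ and Plancherel's theorem in time give, for every $x$,
\[
\big|(e^{\mp\ii t\omega_0(D)}f)(x)\big|_{L^2(\RR_t)}=|\omega_0'(D)^{-1/2}f|_{L^2}\le C_1|f|_{H(\y\cc^{-1/2})} .
\]
For $k\in\{0,1\}$, the functions $\partial_x^ku$ and $\partial_x^kn$ are obtained from $\psi_\pm$ by multipliers of size at most $\jx$ and $\jx^2\y^{-2}\cc^{-1}$ respectively. Since $\cc\ge1/\y$, both $\jx\cc^{-1/2}$ and $\jx^2\y^{-2}\cc^{-3/2}$ are $\lesssim\jx^2$. For a linear solution, the square root of the integral is therefore at most $C_1|U(0)|_2$. By Duhamel's formula and Minkowski's inequality, for $U$ it is at most
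\[
C_1\Big(|U(0)|_2+\epsilon\int_0^{t_1}|\N_1(U)|_2\,\dd t\Big)\le C_1(R+CT).\qedhere
\]
\end{proof}

\begin{Lemma}[Energy estimates]\label{L.energy}
There exist $T>0$ and a constant $C_0$ independent of $R'$ such that, if~\eqref{hyp} holds and $\epsilon t_1\le T$, then $U\in C([0,t_1];\HH^s)$ and $|U(t)|_s\le C_0|U(0)|_s$. If moreover $\tilde U:[0,t_1]\to\B^4(\tilde R,\tilde h_0)$ solves $\partial_t\tilde U=\N(\tilde U)+\tilde f$, then
\begin{equation}\label{stab}
|U(t)-\tilde U(t)|_2\le C(R',\tilde R,\tilde h_0)\Big(|U(0)-\tilde U(0)|_2+\int_0^t|\tilde f|_2\,\dd t'\Big).
\end{equation}
\end{Lemma}
\begin{proof}
Choose $\lambda=C_1$ larger than the sum of the $L^2$ operator norms of $\Op(E_1)$ and $\Op(E_2)$. Define
\[
q(t,x)=\lambda\int_0^t(u^2+n^2)(t',x)\,\dd t',\qquad \mathcal G=\Op\big(e^{-q\upsilon^2}\big).
\]
By Lemma~\ref{L.decay}, $|q|_{W^{1,\infty}}\le C_1$. So $e^{-q\upsilon^2}$ is elliptic, and~\eqref{equiv} with $j=0$ holds for $\mathcal G\Sigma$ with constants $C_1$.

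Since $e^{-q\upsilon^2}-1\in\Gamma_1(\upsilon^2)$, formula~\eqref{calc1} gives
\[
[\mathcal G,\mathcal J]=O\big(\upsilon^2(\epsilon+\cc)\big)=O(\epsilon).
\]
Let $L_1=\Op(\upsilon u)$ and $L_2=\Op(\upsilon n)$, which are self-adjoint. Rearranging products of zero-order operators that carry the factor $\upsilon^2$ costs $O(\upsilon^2\jx^{-1})=O(\epsilon)$. Hence, by~\eqref{Z}, $Z'=\mathcal G\Sigma V$ satisfies
\[
\partial_tZ'+\mathcal JZ'=\Big(L_1\Op(E_1)L_1+L_1\Op(E_2)L_2-\lambda(L_1^2+L_2^2)\Big)Z'+F',
\]
with $|F'|_{L^2}\le C(\epsilon|V|_\w+|f|_\w+|\tilde f|_\w)$. Here $\tilde f=0$ in case (I). By the choice of $\lambda$, the operator in parentheses has non-positive real part. Since $\mathcal J$ is skew-symmetric, $\frac{\dd}{\dd t}|Z'|_{L^2}\le|F'|_{L^2}$. Consequently
\begin{equation}\label{energy}
|V(t)|_\w\le C_1\big(|V(0)|_\w+|V(t)|_{\jx^{-2}\w}\big)+C\int_0^t\big(\epsilon|V|_\w+|f|_\w+|\tilde f|_\w\big)\,\dd t' .
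\end{equation}
This computation is legitimate when $\w\lesssim\jx^{s-2}$, for then $Z'\in L^\infty H^2$ and $\partial_tZ'\in L^1L^2$. For a general weight $\w\le\jx^r$, we apply it to $\w\langle\xi/j\rangle^{-2}$, which are weights uniformly in $j\ge1$, and let $j\to\infty$.

Take $\w=\jx^r$. Then $|f|_\w\le C\epsilon|V|_r$. By Duhamel's formula and Lemma~\ref{L.field},
\[
|V(t)|_{r-2}\le C_1|V(0)|_{r-2}+C\int_0^t\big(\epsilon|V|_r+|\tilde f|_{r-2}\big)\,\dd t' .
\]
In case (I), Gronwall's lemma gives $|U(t)|_s\le C_1e^{C\epsilon t}|U(0)|_s$, and we choose $T\le1/C$. In case (II) it gives~\eqref{stab}.

Finally, take $\w=\jx^s\min(1,\jx/j)$ in case (I). By dominated convergence, the right-hand side of~\eqref{energy} tends to zero as $j\to\infty$, uniformly in $t$. The high frequencies of $U$ are thus uniformly small in $\HH^s$. Since $U\in C([0,t_1];\HH^{s-2})$, we get $U\in C([0,t_1];\HH^s)$.
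\end{proof}

\subsection{Well-posedness results; proof of Theorem~\ref{T.WP}}
\begin{Lemma}[Local existence]\label{L.local}
Every $U^0\in\B^s(R,h_0)$ with $\s_K(U^0)\ge k_0$ launches a solution on $[0,t_0]$, where $t_0>0$ depends only on $s,R,h_0,k_0,K$.
\end{Lemma}
\begin{proof}
For $\nu\in(0,1]$, consider
\[
\partial_tU_\nu+\nu\partial_x^4U_\nu=\N(U_\nu),\qquad U_\nu(0)=U^0 .
\]
By Lemma~\ref{L.field}, $\N$ loses only two derivatives, so this is a semilinear parabolic problem. The contraction principle gives a solution in $C\HH^s\cap L^2\HH^{s+2}$, which persists as long as it stays in a set $\B^s(R',h_0/2)$. We work on the largest subinterval of $[0,1]$ on which $U_\nu\in\B^s(R',h_0/2)$ and $\s_K(U_\nu)\ge k_0/2$. The radius $R'$ is fixed below.

Duhamel's formula gives $|U_\nu(t)-U^0|_2\le C\sqrt t$ and $|U_\nu(t)|_{s-2}\le R+Ct$. For $t\le t_0(R')$, it follows that the bounds on the depths and on the margin are strict, and that $|U_\nu|_3\le R+1$.

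Let $Z=\Sigma[U_\nu]U_\nu$ with $\w=\jx^s$. It satisfies~\eqref{Z} with the additional terms
\[
-\nu\,\Sigma\,\partial_x^4U_\nu-\nu\,\dd\Sigma[U_\nu](\partial_x^4U_\nu)\,U_\nu .
\]
The symbols are smooth functions of $U\in\HH^2$, so the second term is bounded in $L^2$ by $C\nu|U_\nu|_6\le C\nu|U_\nu|_{s+2}$. By~\eqref{calc1}, $[\Sigma,\partial_x^4]$ maps $\HH^{s+1}$ to $H^{-2}$. By~\eqref{equiv} and interpolation,
\[
|U_\nu|_{s+2}+|U_\nu|_{s+1}^2\le C(1+|Z|_{H^2}).
\]
Since $Z\in L^2H^2$ and $\partial_tZ\in L^2H^{-2}$, we may pair the equation with $Z$. Young's inequality gives
\[
\frac{\dd}{\dd t}|Z|_{L^2}^2+\nu|\partial_x^2Z|_{L^2}^2\le C .
\]
Thus $|U_\nu(t)|_s\le C_\flat(R+C\sqrt t)$, where $C_\flat\geq1$ does not depend on $R'$. We choose $R'=2C_\flat R$, and then $t_0$ small. The solutions $U_\nu$ then exist and satisfy these bounds on $[0,t_0]$. Moreover, $f_\nu=-\nu\partial_x^4U_\nu$ is $O(\sqrt\nu)$ in $L^1(0,t_0;\HH^2)$.

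Let $V=U_\nu-U_{\nu'}$. We apply Lemma~\ref{L.sym} in case (II) with $\w=\jx^2$, and treat $f_\nu$ and $f_{\nu'}$ as source terms. Since $|V|_2\le C$,
\[
\frac{\dd}{\dd t}\big(|\Sigma[U_\nu]V|_{L^2}+|V|_0\big)\le C\big(|V|_2+|f_\nu|_2+|f_{\nu'}|_2\big).
\]
By~\eqref{equiv} and Gronwall's lemma, $U_\nu$ converges in $C([0,t_0];\HH^2)$ as $\nu\to0$. The limit lies in $L^\infty\HH^s$ and solves $\partial_tU=\N(U)$. It is continuous in $\HH^s$ by Lemma~\ref{L.energy}, after reducing $t_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.WP} and Proposition~\ref{P.stability}]
Let $C_0\geq1$ be given by Lemma~\ref{L.energy} for $(R,h_0/2,k_0/2)$. Set $R'=2C_0R$, and let $T$ be the corresponding constant. Let $t_\star$ be the supremum of the times $t_1\le T/\epsilon$ such that a solution exists on $[0,t_1]$, stays in $\B^s(R',h_0/2)$ and has margin at least $k_0/2$. Such solutions are unique by~\eqref{stab}.

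On $[0,t_\star)$ one has $|U|_s\le C_0|U^0|_s\le R'/2$. Since $|\partial_th_i|\le C\epsilon$, one also has $h_i\ge3h_0/4$ after reducing $T$. By Lemma~\ref{L.local}, the solution extends beyond $t_\star$. The margin is continuous by~\eqref{a-lip}, so~\eqref{alternative} follows.

By~\eqref{dta}, $|\partial_ta|\le C(\epsilon+\Upsilon)\x^2$. This gives $t_\star\ge T/(\epsilon+\Upsilon)$, after reducing $T$ again.

In~\eqref{a-split}, the time derivatives of $a_0/\x^2$, $\epsilon^2e$ and $\kk$ are $O(\epsilon)$. Also $|u(t,x)|\le\overline u(x)+C\epsilon t$ by~\eqref{duhamel}. Therefore $a[U(t)]\ge a^{\rm lin}-C\epsilon t\,\x^2$. If $CT<k_0/2$, the assumption on $a^{\rm lin}$ excludes the second case of~\eqref{alternative}. This proves the theorem.

In Proposition~\ref{P.stability}, $\tilde U$ solves $\partial_t\tilde U=\N(\tilde U)+\tilde f$ with $\tilde f=(0,\tilde{\mathbb T}^{-1}(\tilde h_2\mathfrak r))$. The proof of Lemma~\ref{L.field} gives $|\tilde f|_2\le C|\mathfrak r|_{H^2}$, and~\eqref{stab} applies.
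\end{proof}

\section{Proof of Theorem~\ref{T.IP}}\label{S.proof2}
Where $a<0$ the system is microlocally elliptic, and a bounded solution forces one component of the datum to be small. This is the classical mechanism behind ill-posedness results such as~\cite{KL,Metivier05}. We need a version that is uniform in the parameters. Below, $C$ and $c$ depend on $s,R,h_0,k_0$, but not on $\eta,\eta',K,L$.

\medskip\noindent\emph{Localization.} We may assume $\xi_0>0$. Let $\rr_0=\rr(\xi_0)$. Since $\rr\lesssim\jx^2$, one has $\xi_0\gtrsim\sqrt K$ for large $K$. The inequality $a(x_0,\xi_0)<0$ and~\eqref{a-split} give $1+\sigma\xi_0^2\le C\epsilon^2\y(\xi_0)^2$. Hence $\cc(\xi_0)\le C$, that is $\rr_0\le C\xi_0$.

By~\eqref{a-lip} and $a\in\Gamma_2(\x^2)$, there is $\varrho\in(0,1/8)$, depending only on $R,h_0,k_0$, such that $a[U]\le-\frac12k_0\x^2$ whenever $U\in\B^s(R,h_0)$ and
\[
|U-U^0|_2\le\varrho,\qquad|x-x_0|\le2\varrho,\qquad|\xi-\xi_0|\le2\varrho\xi_0 .
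\]
We may assume $\eta\le\varrho/2$. Fix $\varphi\in C_c^\infty((-1,1);[0,1])$ equal to $1$ on $[-\frac12,\frac12]$. Let
\[
\phi(x,\xi)=\varphi\Big(\frac{x-x_0}\varrho\Big)\varphi\Big(\frac{\xi-\xi_0}{\varrho\xi_0}\Big),
\]
and define $\tilde\phi$ likewise with $2\varrho$ in place of $\varrho$. For such $U$ and any $V=(\dot\zeta,\dot u)$, set
\[
\mathcal W[U]V=\xi_0^s\Big(\Op(\phi\sqrt{-a})\dot\zeta-\ii\Op(\phi\sqrt A)z\Big),\qquad z=\Op(h_2)\dot u+\epsilon\Op(\beta)\dot\zeta .
\]
This function has its spectrum in $\jx\asymp\xi_0$, and
\begin{equation}\label{W}
|\mathcal W[U]V|_{L^2}\le C|V|_s,\qquad |(\mathcal W[U]-\mathcal W[U'])V|_{L^2}\le C|U-U'|_2|V|_s .
\end{equation}

\noindent\emph{The growing component.} Let $U$ be a solution staying in $\B^s(R,h_0)$ on $[0,L/\rr_0]$, with $|U(0)-U^0|_s\le\eta$. Since $|\partial_tU|_2\le C$, one has $|U(t)-U^0|_2\le\varrho$ if $L/K$ is small. Let $W=\mathcal W[U]U$ and
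\[
\lambda=\tilde\phi\,\xi\sqrt{-a/A}+(1-\tilde\phi)\rr_0 .
\]
Then $\lambda\in\Gamma_1(\rr_0)$, where $\rr_0$ is viewed as a constant weight, and $\lambda\ge2c\rr_0$.

We use Lemma~\ref{L.paralin} in case (I), together with~\eqref{calc1}. The composition errors are bounded because $\cc(\xi_0)\le C$, and the time derivatives of the symbols are controlled by~\eqref{dta}. We obtain
\begin{align*}
\DD W&=\xi_0^s\Big(\Op\big(\xi\phi(-a)/\sqrt A\big)\zeta-\ii\Op\big(\xi\phi\sqrt{-a}\big)z\Big)+O_{L^2}(1)\\
&=\Op(\lambda)W+O_{L^2}(1).
\end{align*}
Moreover, $\Op(\lambda)-c\rr_0=\Op(\sqrt{\lambda-c\rr_0})^2+O(\rr_0\jx^{-1})$, and the last term is bounded on the spectrum of $W$. The transport part of $\DD$ is skew-symmetric. Hence
\[
\frac{\dd}{\dd t}|W|_{L^2}\ge c\rr_0|W|_{L^2}-C .
\]
Since $|W|_{L^2}\le C$ at time $L/\rr_0$, we conclude that
\begin{equation}\label{small}
\big|\mathcal W[U(0)]U(0)\big|_{L^2}\le C\big(K^{-1}+e^{-cL}\big).
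\end{equation}

\noindent\emph{A wave packet.} Fix a real Schwartz function $\theta$ with $\theta(0)=1$ and spectrum in $[-1,1]$. Let
\[
\Pi=\big(0,\ \xi_0^{-s}\,\y(\xi_0)^{-1}\,\theta(x-x_0)\cos(\xi_0x)\big).
\]
Then $|\Pi|_s\asymp1$ and $|\Pi|_2\lesssim\xi_0^{-2}$. By~\eqref{calc1} and a Taylor expansion of the symbol at $\pm\xi_0$,
\[
\mathcal W[U^0]\Pi=-\frac{\ii}{2}\,\phi(x,\xi_0)\,\frac{\sqrt{A(x,\xi_0)}}{\y(\xi_0)}\,h_2(x)\,\theta(x-x_0)\,e^{\ii\xi_0x}+O_{L^2}(\xi_0^{-1}).
\]
So $|\mathcal W[U^0]\Pi|_{L^2}\ge c$ when $K$ is large.

Consider the two balls of radius $\eta'\le\eta/2$ centered at $U^0$ and at $U^0+\eta\Pi/(2|\Pi|_s)$. Suppose that they contain data $U^1$ and $U^2$ respectively, each launching a solution that stays in $\B^s(R,h_0)$ on $[0,L/\rr_0]$. Then $|U^j-U^0|_2\le\eta'+C\xi_0^{-2}$, and~\eqref{W} gives
\[
\big|\mathcal W[U^2]U^2-\mathcal W[U^1]U^1\big|_{L^2}\ge c\eta-C(\eta'+\xi_0^{-2}).
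\]
This contradicts~\eqref{small} if we choose $\eta'$ small, then $L$ large, and then $K$ large. One of the two balls therefore has the required property.\qed

\end{document}
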